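\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{define}{Definition}

\title{Robust Allocations via an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocating divisible items so as to maximize a concave welfare function, when agents may place diversity constraints on their own bundles. Shen, Gelauff, Goel, Korolova and Munagala proved that under Nash Welfare, and under rules close to it, one agent's constraint costs any other agent at most a constant factor in value. We give a short proof of this theorem, with the same constants and for any number of agents adding constraints. The proof moves the old and new optimal allocations toward each other and counts the terms of the objective that can decrease. It uses neither gradient optimality conditions nor the rearrangement inequality, and it omits one hypothesis of the original statement. The same exchange proves their monotonicity theorem, and shows that the exact constant for Nash Welfare is $2-\sqrt3$.
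\end{abstract}

\section{Introduction}
A standard way to divide resources among agents is to maximize $\sum_i f(V_i)$, where $V_i$ is the value agent $i$ receives and $f$ is concave. Such rules are called {\em welfarist}. The choice $f=\ln$ gives the {\em Nash Welfare} rule~\cite{Nash,EG}, which is widely used in fair division.

\subsection{Externality of Diversity Constraints}
An agent may care about the composition of her bundle. An advertiser, for example, may want her ads shown to two groups in equal numbers. Adding this requirement to the optimization is easy, but it can change what everyone else receives.

Shen et al.~\cite{SGGKM} bounded this effect in terms of $g(z)=zf'(z)$ and the ratio $\delta=\inf g/\sup g$. Their main theorem states that if $g$ is non-increasing and one agent adds a constraint, then every other agent keeps a fraction $\frac{\delta}{\delta+3}$ of her value. If $k$ agents add constraints, the fraction is $\frac{\delta}{\delta+2k+1}$ \cite[Theorem~2 and Corollary~3]{SGGKM}. Nash Welfare has $\delta=1$, so the guarantee for $k=1$ is $\frac14$. They also showed that rules with $\delta=0$ have no such guarantee.

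\subsection{Our Results}
Our main contribution is a short proof of this theorem (Theorem~\ref{thm:main}). The idea is easiest to see for Nash Welfare. Suppose agent $i$ adds a constraint, and the value of agent $\ell$ falls by a factor $r$. Let the old and new optimal allocations swap a fraction $t$ of every bundle, except that agent $i$ discards her swapped portions. By concavity, the swap does no harm to the combined contribution of any third agent. Four values remain, two for $i$ and two for $\ell$. Three of them are multiplied by at least $1-t$, and the fourth by at least $1+t(r-1)$. Neither optimum can improve, so
\[ (1-t)^3\,\bigl(1+t(r-1)\bigr)\le 1 , \]
and letting $t\to0$ gives $r\le4$. The general proof is the same count. The constant $3$, or $2k+1$ in general, is the number of terms that can lose.

The proof does not ask for $g$ to be non-increasing. Together with a two-agent example (Theorem~\ref{thm:imp}), it shows that a rule has bounded externality exactly when $\delta>0$. Keeping one more term in the count gives the exact constant for Nash Welfare (Theorem~\ref{thm:exact}). In Section~\ref{sec:mon}, the same exchange bounds how much an agent can gain from her own constraint. No proof relies on a result of~\cite{SGGKM} or on any other cited result.

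\subsection{Related Work}
\paragraph{The Original Proof.} The only earlier proof we know is that of~\cite{SGGKM}. It writes a gradient optimality condition at each of the two optima, and rewrites both in terms of $g$ and the ratio of old to new value of every agent. It then applies the rearrangement inequality to each uninvolved agent and chains the resulting inequalities.

We owe to that proof the idea of testing each optimum against the other after deleting the constrained agent's bundle. Our change is to make one joint comparison, on allocations and with a finite step. The uninvolved agents then drop out by the definition of concavity, so their marginal values and ratios never appear. The original proof uses the monotonicity of $g$ only to deduce that $g(z)/z$ is non-increasing, so that hypothesis can be removed there as well.

\paragraph{Exchange Arguments.} Moving two points toward each other cannot decrease the sum of the values of a concave function at them. This classical fact underlies the exchange axioms of discrete convex analysis~\cite{Murota}, and shifting two optima toward each other is a standard step in proximity theorems~\cite{CGST,HS}. For Nash Welfare, Pyne and Verma~\cite{PV} obtain core guarantees from a small step away from a single optimum. Like us, they use only concavity and non-negativity of the valuations.

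\paragraph{Incentives under Nash Welfare.} A misreporting agent gains at most a factor of $2$ in linear Fisher markets~\cite{CDZZ}, in matching markets~\cite{TV}, and in budget division with concave utilities~\cite{ALV}. Cole, Gkatzelis and Goel~\cite{CGG} bound the effect of one agent on the {\em product} of the other agents' values. The theorem we prove concerns each of those values separately.

\section{The Allocation Model}
We follow~\cite{SGGKM}. An allocation $x$ of $m$ divisible items to $n$ agents gives agent $i$ a bundle $x_i\in[0,1]^m$, with $\sum_i x_{ij}\le1$ for each item $j$. Her value is $V_i(x_i)$, where $V_i$ is non-negative, continuous and concave. All our counterexamples use linear valuations.

\subsection{Welfarist Rules}
Let $f$ be concave, differentiable, non-decreasing and non-constant on $(0,\infty)$, and let $f(0)\in[-\infty,\infty)$ be its limit at $0$. The rule defined by $f$ returns a Pareto-optimal maximizer of $\sum_i f(V_i(x_i))$ over feasible allocations. For $\gamma\le1$, the {\em $\gamma$-fair} rule has $f(z)=z^\gamma/\gamma$. The case $\gamma=0$ means $f(z)=\ln z$, which is Nash Welfare (NW).

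\subsection{Diversity Constraints}
Agent $i$ may require $x_i\in\mathcal P_i$, where $\mathcal P_i$ is a convex set containing the empty bundle. An example is a {\em proportionality constraint} such as $x_{ib}=\rho\,x_{ia}$. The feasible allocations form a convex set, and emptying a bundle preserves feasibility.

As usual, an agent whose value is zero on all of $\mathcal P_i$ is left out of the objective. By averaging, some feasible allocation gives positive value to all remaining agents. The optimal objective is therefore finite, and if $f(0)=-\infty$, every remaining agent has positive value at an optimum.

\subsection{Robustness Desiderata}
Suppose an unconstrained agent $i$ adds a constraint. The other agents may be constrained from the start, and their constraints stay fixed. Let $x$ and $y$ be the allocations returned before and after the change.
\begin{description}
\item[Non-negative Externality.] The rule is $q$-{\sc nne} if always $V_\ell(y_\ell)\ge q\,V_\ell(x_\ell)$ for all $\ell\ne i$. It is $q$-{\sc nne} {\em for $k$ agents} if this holds for all $\ell\notin S$ whenever a set $S$ of $k$ agents add constraints.
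\item[Monotonicity.] The rule is $p$-{\sc mon} if always $V_i(x_i)\ge p\,V_i(y_i)$.
\end{description}

\section{The Non-negative Externality Condition}
\label{sec:nne}
Both results on general $f$ are stated in terms of the following parameter. Let $g(z)=zf'(z)$ and $M=\sup_{z>0}g(z)$.

\begin{define}[\cite{SGGKM}]
The function $f$ is $\delta$-scaled if $\delta=\inf_{z>0}g(z)/M$, where $\delta=0$ if $M=\infty$.
\end{define}

\subsection{An Impossibility Result}
We first record the limit on what is achievable. The instance is that of \cite[Theorem~1]{SGGKM}, which rules out $q>\delta$. A different choice of values gives slightly more. The main theorem does not depend on this subsection.

\begin{theorem}
\label{thm:imp}
A $\delta$-scaled rule is not $q$-{\sc nne} for any $q>\frac{\delta}{\delta+1}$.
\end{theorem}
\begin{proof}
We may assume $q<1$. Since $\frac{q}{1-q}>\delta$, there are $u,w>0$ with $\frac{g(w)}{q}<\frac{g(u)}{1-q}$. Agent $1$ values only item $a$, at $\alpha=\frac{u}{1-q}$, and agent $2$ values only item $b$, at $\beta=\frac wq$. Without constraints, agent $2$ receives all of $b$. Once agent $1$ requires $x_{1a}=x_{1b}$, the share $s$ of $b$ that goes to agent $2$ maximizes the concave function $h(s)=f(\alpha(1-s))+f(\beta s)$. As $h'(q)=\frac{g(w)}{q}-\frac{g(u)}{1-q}<0$, we have $s<q$.
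\end{proof}

\subsection{The Externality Bound}
Now let $\delta>0$. Integrating $\delta M/z\le f'(z)\le M/z$ gives
\begin{equation}
\label{eq:log}
\delta M\ln c\ \le\ f(cz)-f(z)\ \le\ M\ln c \qquad\text{for all } z>0,\ c\ge1 .
\end{equation}
In particular, $f(0)=-\infty$.

\begin{theorem}[Main theorem]
\label{thm:main}
A $\delta$-scaled rule with $\delta>0$ is $q$-{\sc nne} for $k$ agents with $q=\frac{\delta}{\delta+2k+1}$. In particular, it is $\frac{\delta}{\delta+3}$-{\sc nne}.
\end{theorem}
\begin{proof}
Let $x$ and $y$ be optimal before and after the agents in $S$ add constraints. Suppose $\ell\notin S$ loses value, by the factor $r=V_\ell(x_\ell)/V_\ell(y_\ell)>1$. Let $\bar x$ and $\bar y$ be $x$ and $y$ with the bundles of $S$ emptied; these are feasible in both problems. For $t\in(0,1)$, replace $x$ and $y$ by
\begin{equation}
\label{eq:swap}
x'=(1-t)\,x+t\,\bar y, \qquad y'=(1-t)\,y+t\,\bar x .
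\end{equation}
Each remains feasible in its own problem, so the sum of the two objectives does not increase. The terms of this sum are of three kinds.
\begin{itemize}
\item The two terms of an agent $i\notin S\cup\{\ell\}$ do not decrease in total, since $f\circ V_i$ is concave.
\item At most $2k+1$ terms belong to agents of $S$, or to $\ell$ in the first problem. In each, the value is multiplied by at least $1-t$, since valuations are concave and non-negative. By~\eqref{eq:log}, each such term falls by at most $M\ln\frac1{1-t}$.
\item In the second problem, the value of $\ell$ is multiplied by at least $1-t+tr$, since $V_\ell$ is concave. By~\eqref{eq:log}, this term rises by at least $\delta M\ln(1-t+tr)$.
\end{itemize}
Hence $\delta\ln(1-t+tr)\le(2k+1)\ln\frac1{1-t}$. Dividing by $t$ and letting $t\to0$ gives $\delta(r-1)\le2k+1$, that is, $\frac1r\ge\frac{\delta}{\delta+2k+1}$.
\end{proof}

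The $\gamma$-fair rule has $g(z)=z^\gamma$, so $\delta=1$ when $\gamma=0$ and $\delta=0$ otherwise. Theorems~\ref{thm:imp} and~\ref{thm:main} therefore give the following.

\begin{corollary}
A welfarist rule is $q$-{\sc nne} for some $q>0$ if and only if $\delta>0$. Among $\gamma$-fair rules, only NW has this property. It is $\frac14$-{\sc nne}, and $\frac1{2k+2}$-{\sc nne} for $k$ agents.
\end{corollary}

\paragraph{Observations and Extensions.} The proof never compares the old and new reports of an agent in $S$. These agents may therefore change both their constraints and their valuations arbitrarily. The roles of $x$ and $y$ are then symmetric, so the value of an agent outside $S$ changes by a factor of at most $1+\frac{2k+1}{\delta}$ in either direction.

For NW, the only slack in the count is that we ignored what $\ell$ receives from $\bar y$. Restoring it gives the best possible constant.

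\begin{theorem}
\label{thm:exact}
NW is $q$-{\sc nne} for $k$ agents if and only if $q\le k+1-\sqrt{k^2+2k}$. For $k=1$, this threshold is $2-\sqrt3$.
\end{theorem}
\begin{proof}
The threshold is the smaller root of $q+1/q=2k+2$. In~\eqref{eq:swap}, the value of $\ell$ in the first problem is in fact multiplied by at least $1-t+t/r$. With $f=\ln$, the count becomes
\[ \ln(1-t+tr)+\ln(1-t+t/r)\le 2k\ln\tfrac1{1-t}. \]
Dividing by $t$ and letting $t\to0$ gives $r+1/r\le2k+2$, which proves the guarantee.

Conversely, fix $r>1$ with $r+1/r<2k+2$. There are two items $a,b$, and every agent has $V_i(x_i)=x_{ia}$. Agents outside $S$ require $x_{ib}=\rho_i x_{ia}$ from the start, and agents in $S$ add a constraint of this form. Set $\rho_\ell=r$, set $\rho_i=n$ for $i\in S$, and set $\rho_i=\frac{n-r}{n-k-1}$ for everyone else. For large $n$,
\[
\sum_{i\notin S}\rho_i=n, \qquad
\sum_i\frac1{\rho_i}=\frac1r+\frac kn+\frac{(n-k-1)^2}{n-r}=n+\Bigl(r+\frac1r-2k-2\Bigr)+O\Bigl(\frac1n\Bigr)<n .
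\]
Before the change, the first relation makes it feasible to give every agent $1/n$ of $a$. By the AM--GM inequality, every optimum does so. After the change, $V_i=x_{ib}/\rho_i$ for all $i$, and the second relation makes it feasible to give every agent $1/n$ of $b$. Again every optimum does so. Thus the value of $\ell$ falls from $\frac1n$ to $\frac1{rn}$.
\end{proof}

This example uses the freedom, allowed in the positive results of~\cite{SGGKM}, to have agents outside $S$ constrained from the start.

\section{The Monotonicity Condition}
\label{sec:mon}
The exchange also gives the other positive result of Shen et al.~\cite[Theorem~4]{SGGKM}, with no separate argument for NW.

\begin{theorem}
For $\gamma<1$, let $p\in(0,1)$ solve $p^{1-\gamma}+p=1$, and for $\gamma=1$ let $p=0$. The $\gamma$-fair rule is $p$-{\sc mon}, and no larger constant is valid. In particular, $p=\frac12$ for NW.
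\end{theorem}
\begin{proof}
For the guarantee, we may assume $\gamma<1$ and $A<B$, where $A=V_i(x_i)$ and $B=V_i(y_i)$. Since $y$ is feasible in the first problem, we can use~\eqref{eq:swap} with $S=\{i\}$ and with $y$ in place of $\bar y$. The terms of the other agents again do not decrease in total, so
\[ f\bigl((1-t)A+tB\bigr)-f(A)\ \le\ f(B)-f\bigl((1-t)B\bigr). \]
We have $A>0$. For $\gamma\le0$ this is because $f(A)$ is finite. For $0<\gamma<1$, taking $A=0$ would make the left side of order $t^\gamma$, while the right side is $O(t)$. Dividing by $t$ and letting $t\to0$ now gives $(B-A)A^{\gamma-1}\le B^\gamma$. For $s=A/B$ this reads $s^{1-\gamma}+s\ge1$, so $s\ge p$.

For tightness, we adapt the example of~\cite{SGGKM}. Take any $\gamma\le1$ and $s\in(p,1)$, and choose $\kappa$ with $(1-s)s^{\gamma-1}<\kappa<1$. Agent $i$ values a private item at $s$ and a common item at $1-s$. Each of $N$ other agents values her own private item at $1$ and the common item at $\kappa$. If agent $i$ takes a share $z$ of the common item, the best total for the others is $H(z)=Nf\bigl(1+\kappa(1-z)/N\bigr)$.

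Without a constraint, $z$ maximizes the concave function $f(s+(1-s)z)+H(z)$. Its derivative at $0$ is $(1-s)s^{\gamma-1}-\kappa(1+\kappa/N)^{\gamma-1}$, which is negative for large $N$. So $z=0$, and agent $i$ has value $s$. If she requires equal shares of her two items, $z$ maximizes $f(z)+H(z)$, whose derivative at $1$ is $1-\kappa>0$. So $z=1$, and her value rises to $1$.
\end{proof}

\section{Conclusion}
Both robustness guarantees of~\cite{SGGKM} follow from one exchange between two optimal allocations. For NW, the exchange gives the exact constants. For $\delta<1$, we have only placed the best constant for a single agent between $\frac{\delta}{\delta+3}$ and $\frac{\delta}{\delta+1}$. The argument also depends on mixing allocations, so indivisible items would need a discrete replacement for~\eqref{eq:swap}.

\end{document}
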